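\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\calclayout

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{problem}[theorem]{Problem}

\newcommand{\bbC}{\mathbb C}
\newcommand{\bbF}{\mathbb F}
\newcommand{\bbQ}{\mathbb Q}
\newcommand{\bbZ}{\mathbb Z}
\newcommand{\CP}{\mathbb{CP}}
\newcommand{\wt}{\widetilde}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Ind}{Ind}

\begin{document}

\title[Finite symmetries without circle actions]{Simply connected manifolds with many finite symmetries and no circle action}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that for every compact Lie group $G$ there is a closed simply connected smooth manifold $M$ such that every finite subgroup of $G$ acts smoothly and effectively on $M$, while no closed topological manifold homotopy equivalent to $M$ admits a nontrivial continuous circle action. In particular, all finite cyclic groups act smoothly and effectively on a simply connected $16$-manifold on which the circle cannot act. The manifolds are products of two kinds of factors, each of which is rigid at one prime and symmetric at all the others.
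\end{abstract}

\maketitle

\section{Introduction and statement of results}

A compact Lie group contains a torus of dimension $m$ if and only if it contains $(\bbZ/n)^m$ for arbitrarily large $n$. Mundet i Riera \cite{mundet1} proved the same for the group of holomorphic automorphisms of a compact K\"ahler manifold. He called the largest $m$ such that $(\bbZ/n)^m$ acts effectively on a closed manifold $M$ for arbitrarily large $n$ the \emph{discrete degree of symmetry} of $M$, and compared it with the \emph{toral degree of symmetry}, the largest dimension of a torus acting continuously and effectively on $M$.

The two numbers need not agree (see \cite{mundet1, mundet2}). The aspherical manifolds of Cappell-Weinberger-Yan \cite{cwy} have no circle action, but they cover themselves in every odd degree. For related constructions with infinite fundamental group, see \cite{qsw, weinberger2}. The connected sum of a torus and an exotic sphere has smooth actions of arbitrarily large cyclic groups and no smooth circle action \cite{assadi-burghelea, mundet1}, although it is homeomorphic to a torus. There are also simply connected examples in dimension four, by the work of Kwasik \cite{kwasik}, Edmonds \cite{edmonds} and Huck \cite{huck}. There the cyclic actions are locally linear, and they are not obtained for all orders.

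For simply connected smooth manifolds, L\"offler-Raussen \cite{loffler-raussen} constructed actions of $\bbZ/p$ for almost all primes $p$ from rational homotopy data. In the other direction, Puppe \cite{puppe1, puppe2} used the cohomology ring to find simply connected manifolds with no circle action. His criteria also rule out finite symmetries: a generic rational cohomology type in dimension six admits an action of $\bbZ/p$ for only finitely many $p$ \cite[Theorem 7]{puppe3}. To our knowledge, these results leave the following open.

\begin{problem}\label{prob}
Suppose that every finite cyclic group acts smoothly and effectively on a closed simply connected smooth manifold $M$. Does $M$ admit a nontrivial circle action, at least a continuous one?
\end{problem}

We show that the answer is no. It remains no if many more finite groups are assumed to act, and if the manifold is allowed to vary within its homotopy type.

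\begin{theorem}\label{thm:main}
For every $k\geq 1$ there is a closed simply connected smooth manifold $M_k$ of dimension $16k$ with the following properties.
\begin{enumerate}
\item For every $n\geq1$, the wreath product $(\bbZ/n)\wr \Sym(k)$ acts smoothly and effectively on $M_k$.
\item Every continuous circle action on a closed topological manifold homotopy equivalent to $M_k$ is trivial.
\end{enumerate}
\end{theorem}

So the discrete degree of symmetry of a simply connected manifold can be arbitrarily large while its toral degree of symmetry is zero. Since the wreath products contain all monomial groups of degree $k$, we also obtain the following.

\begin{corollary}\label{cor:lie}
For every compact Lie group $G$ there is a closed simply connected smooth manifold which has no nontrivial continuous circle action, and on which every finite subgroup of $G$ acts smoothly and effectively.
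\end{corollary}

If one prime may be left out, a homology sphere is enough.

\begin{theorem}\label{thm:sphere}
For every prime $p\geq5$ there is a simply connected smooth $\bbZ[1/p]$-homology $8$-sphere which has no nontrivial continuous circle action, and on which $\bbZ/n$ acts smoothly and semifreely with two fixed points for every $n>1$ prime to $p$.
\end{theorem}

The difficulty in Theorem \ref{thm:main} is that every cyclic $p$-group acts on $M_k$, so one cannot exclude a circle by excluding one of its finite subgroups. We use two primes. The manifold is a product $P\times Q$, where $P$ is rigid at $5$ and $Q$ is rigid at $7$. Cyclic groups of order prime to $5$ act on $P$, and those of order prime to $7$ act on $Q$. Given a circle action, we pass through the fixed sets of the subgroups $\bbZ/5^j$ one at a time, and show that the rational cohomology of the fixed set of the circle is a free module over that of $P$. The subgroups $\bbZ/7^j$ show that it is also free over that of $Q$. The Poincar\'e polynomials of $P$ and $Q$ are coprime, so the fixed set has full dimension.

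Two earlier ideas are used. Excluding actions through the absence of deformations of the cohomology ring is Puppe's method (see \cite{puppe3}). We apply it to an explicit ring, and to one factor of a product whose other factor is allowed to move. The finite actions come from the technique of extending actions across homology collars, due to Assadi-Browder \cite{assadi-browder} and Weinberger \cite{weinberger1} (see also \cite{cappell-weinberger}).

Section \ref{sect:rigid} contains the construction of the rigid manifolds, and Section \ref{sect:actions} that of the finite group actions on them. In Section \ref{sect:circle} we study the fixed sets of circle actions. The results stated above are proved in Section \ref{sect:proofs}.

\section{Constructions of rigid manifolds}\label{sect:rigid}

In this section we construct the $8$-manifolds from which our examples are built. Fix a prime $p\geq5$. Let $E=\bbF_p^8$, put $U=\Lambda^2E$, and identify $\Lambda^8E$ with $\bbF_p$. An element of $U$ is \emph{decomposable} if it has the form $e\wedge f$.

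\begin{definition}\label{def:rigid}
A closed simply connected oriented smooth $8$-manifold $N$ is \emph{$p$-rigid} if there is a decomposition $H^2(N;\bbF_p)=U\oplus U'$ such that:
\begin{enumerate}
\item[(R1)] $\omega^2=0$ in $H^4(N;\bbF_p)$ for every decomposable $\omega\in U$.
\item[(R2)] $\langle\omega_1\omega_2\omega_3\omega_4,[N]\rangle=\omega_1\wedge\omega_2\wedge\omega_3\wedge\omega_4$ for all $\omega_i\in U$.
\item[(R3)] $U\cdot U'=0$, and for every nonzero $h\in U'$ there are $h_1,h_2,h_3\in U'$ with $hh_1h_2h_3\neq0$.
\end{enumerate}
\end{definition}

Let $a_N\in H^8(N;\bbF_p)$ be the class which evaluates to $1$ on $[N]$. By (R2), it is a product of four decomposable classes. The pairing of $\Lambda^2E$ with $\Lambda^6E$ is perfect, and $\Lambda^6E$ is spanned by products of three elements of $U$. Together with (R3), this shows that for every nonzero $x\in H^2(N;\bbF_p)$ there is a cubic polynomial $\zeta$ in classes of degree two with $x\zeta=a_N$.

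The torus $(S^1)^8$ satisfies (R1) and (R2). The next proposition transfers these relations to a simply connected manifold.

\begin{proposition}\label{prop:sigma}
There is a $p$-rigid manifold $\Sigma_p$ with $U'=0$ which is a $\bbZ[1/p]$-homology sphere.
\end{proposition}

\begin{proof}
Let $K=K(U^*,2)$, so that $H^2(K;\bbF_p)=U$. Let $B$ be the homotopy fibre of the map $K\to\prod_\omega K(\bbF_p,4)$ given by the classes $\omega^2$, where $\omega$ runs over the decomposable elements. Then $\pi_2(B)=U^*$, the group $\pi_3(B)$ is a finite $p$-group, and all other homotopy groups vanish. Hence the reduced integral homology groups of $B$ are finite $p$-groups, and $H^2(B;\bbF_p)=U$. The relations (R1) hold in $B$.

Identify $H^1((S^1)^8;\bbF_p)$ with $E$, compatibly with the orientation. The map $(S^1)^8\to K$ which induces the identity of $U$ lifts to $B$. By framed surgery below the middle dimension, the lift is bordant to a $4$-connected map $Y\to B$ with $Y$ stably parallelizable. Put $R=\bbZ[1/p]$. Then $Y$ is simply connected, $H_2(Y)\cong H_2(B)$, and $H_j(Y;R)=0$ for $1\leq j\leq3$.

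The intersection form on $H_4(Y)/\text{torsion}$ is unimodular of signature zero. So it vanishes on a direct summand of half rank. Let $e_1,\dots,e_m\in H_4(Y)$ represent a basis of this summand. By Serre's form of the Hurewicz theorem, the classes $p^se_i$ are spherical for some $s$. All their intersection numbers vanish, so they are represented by disjoint embedded spheres with trivial normal bundles \cite{milnor}. These spheres are null-homotopic in $B$, because $\pi_4(B)=0$. Surgery on them gives a map $\Sigma_p\to B$ which is oriented bordant to $(S^1)^8\to B$.

These surgeries change neither $\pi_1$ nor $H_2$. Let $Y_0$ be the complement of tubular neighbourhoods of the spheres. The map $H_4(Y;R)\to H_4(Y,Y_0;R)=R^m$ takes intersection numbers with the classes $p^se_i$, so it is onto. Hence $H_3(Y_0;R)=0$ and $H_3(\Sigma_p;R)=0$. Moreover $\chi(\Sigma_p)=\chi(Y)-2m=2$. By Poincar\'e duality, $\Sigma_p$ is an $R$-homology sphere. Finally $H^2(\Sigma_p;\bbF_p)=U$, the relations (R1) are pulled back from $B$, and (R2) holds by bordism invariance.
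\end{proof}

For $Z$ equal to $S^8$, $\CP^4$ or $\CP^2\times\CP^2$, we define
$$N_p(Z)=\Sigma_p\,\#\,(-\Sigma_p)\,\#\,Z .$$
This manifold is $p$-rigid: take $U=H^2(\Sigma_p;\bbF_p)$ and $U'=H^2(-\Sigma_p;\bbF_p)\oplus H^2(Z;\bbF_p)$. With coefficients in any field of characteristic different from $p$, it has the same cohomology ring as $Z$.

\section{Constructions of cyclic group actions}\label{sect:actions}

We now show that the $p$-torsion in $N_p(Z)$ is no obstacle to actions of order prime to $p$. The following lemma is a case of the extension theorems of \cite{assadi-browder, weinberger1}. We include a proof, since we need the action to be smooth and to be on the given manifold.

\begin{lemma}\label{lem:collar}
Let $\Sigma$ be a closed simply connected smooth $8$-manifold which is a $\bbZ[1/p]$-homology sphere. Let $W$ be obtained by removing two disjoint open discs from $\Sigma$, and write $\partial W=S_0\sqcup S_1$. If $n>1$ is prime to $p$, then the scalar action of $\Gamma=\bbZ/n$ on $S_0=S^7\subset\bbC^4$ extends to a free smooth action on $W$.
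\end{lemma}

\begin{proof}
We first construct the homotopy type of the quotient. The groups $H_j(W,S_0)$ are finite $p$-groups, and they vanish unless $2\leq j\leq5$. By obstruction theory there is a retraction $r:W\to S_0=S^7$. We parametrize $S_1$ so that both inclusions $i_0,i_1:S^7\to W$ are sections of $r$ up to homotopy. The map $r$ is a $\bbZ[1/p]$-homology equivalence, so its homotopy fibre is simply connected and has finite $p$-groups as homotopy groups.

Let $L=S^7/\Gamma$. Let $\lambda:L\to S^7_{(p)}$ be a map of degree one to $S^7$ followed by localization at $p$. The composite $S^7\to L\to S^7_{(p)}$ has degree $n$, so it is also a localization at $p$. Using it, we localize $r$ to a fibration $W_{(p)}\to S^7_{(p)}$. The fibre is unchanged, so the pullback of this fibration to $S^7$ is equivalent to $W$.

Let $X\to L$ be the pullback of the fibration along $\lambda$. Then $\pi_1(X)=\Gamma$ and the universal cover $\wt X$ is equivalent to $W$. The localizations of $i_0$ and $i_1$ give two sections $L\to X$. Their lifts are homotopic to $i_0$ and $i_1$, because $\pi_7(W)$ injects into $\pi_7(W_{(p)})$. Taking mapping cylinders, we get a triad $(X;L_0,L_1)$ whose universal cover is equivalent to $(W;S_0,S_1)$.

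The map $\wt X\to W_{(p)}$ is $\Gamma$-invariant, so $\Gamma$ acts trivially on the $p$-groups $H_*(\wt X,\wt L_0)$. As $n$ is prime to $p$, the covering map induces an isomorphism
\begin{equation}\label{eq:cover}
H_*(W,S_0;\bbZ)\cong H_*(X,L_0;\bbZ).
\end{equation}

Next we check that the triad is a finite Poincar\'e triad. Let $g$ generate $\Gamma$ and put $\sigma=1+g+\dots+g^{p-1}$. No character of $\Gamma$ vanishes on $\sigma$. The ideal $(\sigma)$ contains $g^p-1$, and hence $g-1$. So
$$0\longrightarrow\bbZ\Gamma\stackrel{\sigma}{\longrightarrow}\bbZ\Gamma\longrightarrow\bbZ/p\longrightarrow0$$
is a free resolution of the trivial module $\bbZ/p$. It follows that $C_*(\wt X,\wt L_0)$ is chain equivalent to a finite free complex. By Wall's finiteness theorem \cite{wall1}, we can take the triad to be finite. By \eqref{eq:cover}, the boundary map $H_8(X,L_0\sqcup L_1)\to H_7(L_1)$ is an isomorphism. The class which maps to $[L_1]$ transfers to the fundamental class of $W$. Cap product with this class, with coefficients in $\bbZ\Gamma$, is the duality map of $W$. So $(X;L_0,L_1)$ is a Poincar\'e triad.

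Over $L_0$, the Spivak fibration of $X$ has the vector bundle reduction given by the smooth structure. The extensions of this reduction to $X$ are governed by the cohomology of $(X,L_0)$ with constant coefficients $\pi_*(G/O)$. By \eqref{eq:cover}, they correspond bijectively under pullback to the extensions from $S_0$ to $W$. Choose the one which pulls back to the normal bundle of $W$. It gives a degree one normal map
$$(V;L_0,L')\longrightarrow(X;L_0,L_1)$$
which is the identity on $L_0$, and whose $n$-fold cover is normally bordant, relative to $S_0$, to the equivalence $W\to\wt X$.

Since $\pi_1(L_1)\to\pi_1(X)$ is an isomorphism, the $\pi$-$\pi$ theorem \cite[Theorem 3.3]{wall2} allows us to assume that this normal map is a homotopy equivalence of triads. Applied to the normal bordism between $\wt V$ and $W$, the same theorem gives an $h$-cobordism of triads which is a product over $S_0$. By the $h$-cobordism theorem, $\wt V$ is diffeomorphic to $W$ relative to $S_0$. The deck transformations give the required action.
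\end{proof}

\begin{proposition}\label{prop:actions}
If $n>1$ is prime to $p$, then $\bbZ/n$ acts smoothly and effectively on $N_p(Z)$ for each of the three manifolds $Z$. On $N_p(S^8)$ the action can be taken to be semifree with two fixed points.
\end{proposition}

\begin{proof}
Apply Lemma \ref{lem:collar} to $\Sigma_p$, and glue the unit disc of $\bbC^4$ to $S_0$. This gives a smooth semifree action with one fixed point on the complement of an open disc in $\Sigma_p$. Its double is an action on $\Sigma_p\#(-\Sigma_p)=N_p(S^8)$. It has two fixed points, at which the tangent representation is the scalar representation $\bbC^4$ with its two orientations.

On $\CP^m$, the action $[z_0:z_1:\dots:z_m]\mapsto[z_0:\xi z_1:\dots:\xi z_m]$ of the $n$-th roots of unity has a fixed point with scalar tangent representation. So both $\CP^4$ and $\CP^2\times\CP^2$ have an action with a fixed point of type $\bbC^4$. Now take the equivariant connected sum at the fixed point of the double which has the appropriate orientation.
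\end{proof}

\section{Fixed sets of circle actions}\label{sect:circle}

The main result of this section is the following proposition. The manifold $Q$ in it is allowed to be a point.

\begin{proposition}\label{prop:free}
Let $P=N_1\times\dots\times N_k$ be a product of $p$-rigid manifolds. Let $Q$ be a closed simply connected smooth manifold such that $H^*(Q;\bbF_p)$ is generated by classes of degree two. Suppose that the circle acts continuously, with fixed set $F$, on a closed topological manifold $M$ homotopy equivalent to $P\times Q$. Then $H^*(F;\bbQ)$ is a graded free module over $H^*(P;\bbQ)$ of rank $b=\dim H^*(Q;\bbQ)$.
\end{proposition}

We use \v Cech cohomology, with coefficients in $\bbF_p$ unless others are shown. Write $T$ for the circle and $C$ for its subgroup of order $p$. Then $H^*(BT)=\bbF_p[t]$ and $H^*(BC)=\Lambda(u)\otimes\bbF_p[t]$, where $|t|=2$ and $|u|=1$. We need the following standard facts. In the first three, $X$ is a compact finite dimensional metrizable $C$-space with $\dim H^*(X)<\infty$.
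\begin{enumerate}
\item[(S1)] Restriction $H^*_C(X)\to H^*_C(X^C)$ is an isomorphism after inverting $t$ \cite{allday-puppe}.
\item[(S2)] $\dim H^*(X^C)\leq\dim H^*(X)$ \cite{allday-puppe}.
\item[(S3)] If $H^*(X)$ is a Poincar\'e duality algebra, then so is the cohomology of each component of $X^C$ \cite{bredon, chang-skjelbred}.
\item[(S4)] A continuous circle action on a closed manifold $M$ has finitely many isotropy groups \cite{floyd}, and $\dim H^*(M^T;\bbQ)\leq\dim H^*(M;\bbQ)$ \cite{allday-puppe}.
\end{enumerate}

Put $A=H^*(P)$, and let $a=a_{N_1}\cdots a_{N_k}$ be its top class. Every nonzero submodule of a free $A$-module contains a nonzero element divisible by $a$. Therefore, if $v_1,\dots,v_m$ are elements of an $A$-module and $av_1,\dots,av_m$ are linearly independent, then the $v_i$ are a basis of a free submodule.

Fix a homotopy equivalence $M\to P\times Q$. Through it, classes of $P$ and of $Q$ restrict to every closed subset of $M$. The proof is an induction over subsets of the following kind.

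\begin{definition}
A closed connected subset $X\subseteq M$ is \emph{good of rank $r$} if $H^*(X)$ is a Poincar\'e duality algebra, and is a free $A$-module with a basis $v_1,\dots,v_r$ consisting of restrictions of homogeneous classes of $Q$.
\end{definition}

The mod $p$ cohomology of $Q$ is concentrated in even degrees. So $H^*(Q;\bbZ)$ has no $p$-torsion, every mod $p$ class of $Q$ lifts to an integral class, and $\dim H^*(Q)=b$. In particular $M$ is good of rank $b$.

\subsection{Null classes}
In this subsection and the next two, $X$ is a good subset of rank $r$ with a continuous action of $T$. Let $d$ be the formal dimension of $H^*(X)$, and let $\int:H^*(X)\to\bbF_p$ be the orientation, extended by zero outside degree $d$.

We have $H^1(X)=0$. So the Gysin sequence
$$\cdots\longrightarrow H_T^{i-2}(X)\stackrel{t}{\longrightarrow}H_T^i(X)\longrightarrow H^i(X)\longrightarrow H_T^{i-1}(X)\longrightarrow\cdots$$
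shows that $H^1_T(X)=0$, and that every class $x\in H^2(X)$ has a lift $\wt x\in H_T^2(X)$, unique up to a multiple of $t$. Let $R\subseteq H^*(X)$ be the subalgebra generated by $H^2(X)$. All its elements lift to $H_T^*(X)$, and it contains $a$ and the $v_i$.

The group $C$ acts trivially on $H^*(X)$, since $T$ is connected. The top row of the spectral sequence of the Borel construction therefore gives an $H^*(BC)$-linear map $H_C^*(X)\to H^{*-d}(BC)$. Restricting from $T$ to $C$ and then setting $u=0$, we get an $\bbF_p[t]$-linear map
$$\textstyle\int_T:H_T^*(X)\longrightarrow\bbF_p[t].$$
Modulo $t$, it is restriction to $X$ followed by $\int$.

We call $\xi\in H^*(X)$ \emph{null} if $\int\xi\eta=0$ for all $\eta\in R$. Multiples of a null class by elements of $R$ are null.

\begin{lemma}\label{lem:null}
Let $N$ be one of the factors of $P$.
\begin{enumerate}
\item If $\wt\xi\in H_T^*(X)$ is killed by a power of $t$, then its restriction to $X$ is null.
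\item The matrix $\big(\int av_iv_j\big)$ is invertible. A null class in $aH^*(X)$ is zero.
\item If $x\in H^2(X)$ and $a_Nx$ is null, then $x\in H^2(N)$.
\item A null class in $H^2(X)$ is zero.
\item If $\xi\in H^4(N)$ is null in $X$, then $\xi xx'=0$ for all $x,x'\in H^2(N)$.
\end{enumerate}
\end{lemma}

\begin{proof}
For (1), note that $\int_T\wt\xi\,\wt\eta=0$ for every lift $\wt\eta$ of a class $\eta\in R$, because $\bbF_p[t]$ has no $t$-torsion.

The classes $av_i$ are a basis of $aH^*(X)$, and they are killed by the positive degree part of $A$. So an element of $aH^*(X)$ which pairs to zero with every $v_j$ pairs to zero with all of $H^*(X)$, and vanishes by duality. This proves (2). In particular $a$ is not null.

Write $A=H^*(N)\otimes A'$ and $a=a_Na'$. For (3), write $x=x_N+x'+x''$, where $x_N\in H^2(N)$, $x'\in A'$, and $x''$ is a linear combination of the $v_i$ of degree two. The class $a'a_Nx=ax''$ is null, so $x''=0$ by (2). Hence $a_Nx'$ is null. If $x'\neq0$, the remark after Definition \ref{def:rigid} gives $\eta\in A'\cap R$ with $x'\eta=a'$. Then $a$ would be null. So $x'=0$.

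For (4), a null class $x$ lies in $H^2(N)$ by (3). If it were nonzero, then $a=a'x\zeta$ for some $\zeta\in R$, and $a$ would be null. For (5), the class $a'\xi xx'=\langle\xi xx',[N]\rangle a$ is null, so the coefficient is zero.
\end{proof}

\subsection{Lifts of decomposable classes}
The next lemma is where rigidity is used.

\begin{lemma}\label{lem:lift}
Let $N$ be one of the factors of $P$. Every decomposable class $\omega\in U\subseteq H^2(N)$ has a lift $\wt\omega\in H^2_T(X)$ with $\wt\omega^2=0$.
\end{lemma}

\begin{proof}
Choose a linear section $x\mapsto\wt x$ of $H^2_T(X)\to H^2(X)$. If $xx'=0$, then $\wt x\,\wt x'=t\wt\ell$ for some $\wt\ell\in H_T^2(X)$. Let $\ell(x,x')$ be the restriction of $\wt\ell$ to $X$. It is independent of the choice of $\wt\ell$, by parts (1) and (4) of Lemma \ref{lem:null}. It is symmetric and bilinear on any subspace of $H^2(X)$ in which all products vanish. If $xx'=xx''=0$, then computing $\wt x\,\wt x'\wt x''$ in two ways and using Lemma \ref{lem:null}(1) shows that
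\begin{equation}\label{eq:syzygy}
\ell(x,x')\,x''-\ell(x,x'')\,x'\quad\text{is null.}
\end{equation}
For $e\in E$, all elements of $e\wedge E$ are decomposable. By (R1) and polarization, all products in this subspace vanish.

\emph{Step 1. We have $\ell(\omega,\omega')\in U$ for all $\omega,\omega'\in e\wedge E$.} By polarization it is enough to consider $\ell(\omega,\omega)$ with $\omega\neq0$. Choose $\omega'\in e\wedge E$ independent of $\omega$. By (R2) there is a cubic polynomial $\zeta$ in elements of $U$ with $\omega'\zeta=a_N$ and $\omega\zeta=0$. Take $(x,x',x'')=(\omega,\omega,\omega')$ in \eqref{eq:syzygy} and multiply by $\zeta$. We find that $a_N\ell(\omega,\omega)$ is null, so $\ell(\omega,\omega)\in H^2(N)$ by Lemma \ref{lem:null}(3).

Now take $(x,x',x'')=(\omega,\omega,h_1)$ with $h_1\in U'$, and multiply by $a'h_2h_3$ with $h_2,h_3\in U'$. Here $a=a_Na'$ as before. The second term disappears because $\omega h_2=0$. Since $a$ is not null, we get $\ell(\omega,\omega)h_1h_2h_3=0$ in $H^8(N)$. By (R3), the $U'$-component of $\ell(\omega,\omega)$ is zero.

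\emph{Step 2. For every decomposable $\omega$, the class $\ell(\omega,\omega)$ is a multiple of $\omega$.} By Step 1, \eqref{eq:syzygy}, Lemma \ref{lem:null}(5) and (R2), we have
\begin{equation}\label{eq:wedge}
\ell(\omega,\omega)\wedge\omega'=\ell(\omega,\omega')\wedge\omega\quad\text{in }\Lambda^4E
\end{equation}
for all $\omega,\omega'\in e\wedge E$. Write $\omega=e\wedge f\neq0$ and $\omega'=e\wedge g$, and wedge \eqref{eq:wedge} with $f$. This gives $\ell(\omega,\omega)\wedge\omega\wedge g=0$ for all $g\in E$. Since $\dim E=8$, it follows that $\ell(\omega,\omega)\wedge\omega=0$.

Apply this to $\omega+c\omega'$ for $c\in\bbF_p$. The result is a polynomial in $c$ of degree at most three which has $p\geq5$ zeros. So its linear coefficient vanishes:
$$\ell(\omega,\omega)\wedge\omega'+2\,\ell(\omega,\omega')\wedge\omega=0.$$
Combined with \eqref{eq:wedge}, this gives $3\,\ell(\omega,\omega)\wedge e\wedge g=0$ for all $g$. Hence $\ell(\omega,\omega)\wedge e=0$. By symmetry $\ell(\omega,\omega)\wedge f=0$, and so $\ell(\omega,\omega)$ is a multiple of $e\wedge f$.

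\emph{Step 3. Normalization.} Steps 1 and 2 hold for every linear section. Fix independent $\omega,\omega'\in e\wedge E$. Adding $ct$ to $\wt\omega$ adds $2c\,\omega$ to $\ell(\omega,\omega)$. So we can choose the section with $\ell(\omega,\omega)=\ell(\omega',\omega')=0$. By Step 2 applied to $\omega\pm\omega'$, the class $\ell(\omega,\omega')$ is a multiple of both $\omega+\omega'$ and $\omega-\omega'$. Hence it is zero.

We now have $\wt\omega^2=ct^2$ and $\wt\omega\,\wt\omega'=c't^2$ for some $c,c'\in\bbF_p$. Then $t^2(c\,\wt\omega'-c'\wt\omega)=0$. By parts (1) and (4) of Lemma \ref{lem:null}, we get $c\,\omega'=c'\omega$ in $H^2(X)$. Since $A$ injects into $H^*(X)$, it follows that $c=0$.
\end{proof}

\subsection{The inductive step}

\begin{lemma}\label{lem:step}
Every component of $X^C$ is good, and the ranks of the components add up to $r$.
\end{lemma}

\begin{proof}
Put $H=H^*(X^C)$. Restricting to $C$ and to $X^C$, and then setting $u=0$, gives a homomorphism of $\bbF_p[t]$-algebras
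$$\phi:H_T^*(X)\longrightarrow H[t].$$
By (S1), the map $\int_T$ is the composite of $\phi$ with an $\bbF_p[t^{\pm1}]$-linear map $H[t^{\pm1}]\to\bbF_p[t^{\pm1}]$.

If $\wt x$ lifts $x\in H^2(X)$, then $\phi(\wt x)=x+wt$ for some $w\in H^0(X^C)$. Here $x$ also denotes its restriction to $X^C$. If $\wt x^2=0$, then $w=0$. The class $a$ is a product of decomposable classes of the factors of $P$. So by Lemma \ref{lem:lift}, it has a lift $\wt a$ with $\phi(\wt a)=a$.

Write each $v_i$ as a polynomial in degree two classes of $Q$, and let $\wt v_i$ be the same polynomial in lifts of these classes. The matrix $\big(\int_T\wt a\,\wt v_i\wt v_j\big)$ is invertible modulo $t$ by Lemma \ref{lem:null}(2), so its determinant is nonzero. Therefore the $r$ elements
$$\phi(\wt a\,\wt v_i)=a\,\phi(\wt v_i)\in(aH)[t]$$
are linearly independent over $\bbF_p[t]$. So $\dim aH\geq r$, and $H$ contains a free $A$-submodule of rank $\dim aH$. But $\dim H\leq r\dim A$ by (S2). We conclude that $H$ is free of rank $r$, and that the elements $a\,\phi(\wt v_i)$ form a basis of $aH\otimes\bbF_p(t)$.

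Let $X'$ be a component of $X^C$, and let $I$ be the image of $H^*(Q)$ in $H^*(X')$. The $A$-module $H^*(X')$ is a summand of $H$, so it is free. Each $w$ is constant on $X'$, so the restriction of $\phi(\wt v_i)$ to $X'$ lies in $I[t]$. Hence $aH^*(X')=aI$. Choose homogeneous elements of $I$ whose products with $a$ form a basis of $aI$. They form an $A$-basis of $H^*(X')$. Poincar\'e duality for $X'$ holds by (S3).
\end{proof}

\subsection{Proof of Proposition \ref{prop:free}}
Let $X_j$ be the fixed set of $\bbZ/p^j\leq T$. The circle $T/(\bbZ/p^j)$ acts on each component of $X_j$, and the fixed set of its subgroup of order $p$ in $X_j$ is $X_{j+1}$. By Lemma \ref{lem:step} and induction, the components of $X_j$ are good and their ranks add up to $b$. By (S4), we have $X_j=F$ for large $j$. Since the classes of $Q$ lift to integral classes, there are homogeneous elements $z_1,\dots,z_b\in H^*(F;\bbZ)$ whose reductions form an $A$-basis of $H^*(F;\bbF_p)$.

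For $\Lambda=\bbZ$, $\bbF_p$ or $\bbQ$, consider the map
$$\Theta_\Lambda:\bigoplus_{i=1}^bH^{*-|z_i|}(P;\Lambda)\longrightarrow H^*(F;\Lambda),\qquad(c_i)\longmapsto\sum_ic_iz_i .$$
These maps commute with reduction modulo $p$ and with the integral Bockstein $\delta$, and $\Theta_{\bbF_p}$ is an isomorphism.

We claim that $\ker\Theta_\bbZ$ is $p$-divisible. If $\Theta_\bbZ(x)=0$, then $x$ reduces to zero modulo $p$, so $x=px'$. The class $\Theta_\bbZ(x')$ is killed by $p$, so it equals $\delta\,\Theta_{\bbF_p}(y)=\Theta_\bbZ(\delta y)$ for some $y$. Then $x'-\delta y$ lies in the kernel and $x=p(x'-\delta y)$. This proves the claim.

The kernel is also finitely generated, so it is finite. As $F$ is compact, $\Theta_\bbQ=\Theta_\bbZ\otimes\bbQ$, and this map is injective. Its source has dimension $\dim H^*(M;\bbQ)$. By (S4), it is an isomorphism. \qed

\section{Finite symmetries without circle actions}\label{sect:proofs}

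We now put the pieces together. Recall that a proper closed subset of a closed connected $m$-manifold has no rational \v Cech cohomology in degrees $\geq m$.

\begin{proof}[Proof of Theorem \ref{thm:main}]
Let
$$N=N_5(\CP^4),\qquad N'=N_7(\CP^2\times\CP^2),\qquad M_k=(N\times N')^k.$$
Write $n=5^jm$ with $m$ prime to $5$. By Proposition \ref{prop:actions}, the group $\bbZ/m$ acts smoothly and effectively on $N$, and $\bbZ/5^j$ does so on $N'$. So $\bbZ/n$ acts smoothly and effectively on $N\times N'$. Letting $\Sym(k)$ permute the factors of $M_k$ proves (1).

For (2), let the circle act with fixed set $F$ on a closed topological manifold $M$ homotopy equivalent to $M_k$. Then $M$ is connected of dimension $16k$. Put $f(s)=\sum_j\dim H^j(F;\bbQ)\,s^j$.

The manifold $N$ is $5$-rigid, and $N'$ has the mod $5$ cohomology ring of $\CP^2\times\CP^2$. So Proposition \ref{prop:free} applies with $p=5$, $P=N^k$ and $Q=(N')^k$. It shows that $f$ is a nonzero polynomial divisible by
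$$(1+s^2+s^4+s^6+s^8)^k.$$
The manifold $N'$ is $7$-rigid, and $N$ has the mod $7$ cohomology ring of $\CP^4$. So the proposition also applies with $p=7$, $P=(N')^k$ and $Q=N^k$. It shows that $f$ is divisible by
$$(1+s^2+s^4)^{2k}.$$
At a root of the first polynomial $s^2$ has order five, and at a root of the second it has order three. So the two are coprime, and $\deg f\geq16k$. Hence $F=M$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:lie}]
Embed $G$ in $U(r)$. By Jordan's theorem there is a constant $J$ such that every finite subgroup $H\leq G$ has an abelian subgroup $H_0$ of index at most $J$. Diagonalizing $H_0$ gives characters $\chi_1,\dots,\chi_r$ of $H_0$ whose kernels intersect trivially. The representation $\bigoplus_i\Ind_{H_0}^H\chi_i$ is faithful and monomial. It has degree at most $rJ$, and its nonzero matrix entries are $|H|$-th roots of unity. So $H$ embeds in $(\bbZ/|H|)\wr\Sym(rJ)$, and $M_{rJ}$ has the required properties.
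\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:sphere}]
Take $N_p(S^8)$. The cyclic actions are given by Proposition \ref{prop:actions}. Apply Proposition \ref{prop:free} with $P=N_p(S^8)$ and $Q$ a point. The fixed set of any circle action then has nonzero rational cohomology in some degree $\geq8$, so it is the whole manifold.
\end{proof}

The manifolds $M_k$ have Euler characteristic $45^k$, so most of the finite groups in Theorem \ref{thm:main} cannot act freely on them. Our argument relies on the existence of fixed points. We do not know whether the answer to Problem \ref{prob} changes if all the cyclic actions are required to be free.

\end{document}
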